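\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\centerline{\large\bf Nuclear Antishadowing from Causality}
\centerline{\large\bf and the Weak-Mixing Angle in Neutrino Scattering}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{center}{\large\bf Abstract}\end{center}

Gribov--Glauber calculations of nuclear parton distributions either violate the quark-number and momentum sum rules or restore them with an adjusted contribution. We show that the multiple-scattering series supplies the compensation itself when the elementary amplitudes are causal and absorptive and the coherence length is kept finite. For fixed nucleons with arbitrary correlations, and to all orders in coupled-channel rescattering, the net number of each flavor is unchanged. Its momentum changes only by an explicit overlap term, which vanishes for a symmetric sea and for non-overlapping valence cores. Shadowing therefore implies antishadowing, with a fixed integral. For diagonal rescattering, a condition on the phases implies that quarks gain momentum relative to antiquarks, so the effect cannot be universal. A forward Odderon of unit intercept and fixed sign, as used by Brodsky, Schmidt and Yang, would give the nucleus net strangeness. Finally, in the optical limit and under stated conditions on the $u/d$ ratio, we bound the multiple-scattering shift of the Paschos--Wolfenstein mixing angle in iron by $0.012\,g$, where $g$ is the fractional gain in valence momentum.

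\section{Introduction}

Neutrino measurements of the weak-mixing angle use heavy targets, and their interpretation depends on nuclear physics. The value of $\sin^2\theta_W$ obtained by NuTeV on iron~\cite{NuTeV} exceeds the standard-model fit by $0.005$. A strange-sea asymmetry, charge-symmetry violation~\cite{Davidson} and an isovector EMC effect~\cite{CBT} may each account for part of the difference, and nuclear shadowing remains among the unsettled corrections~\cite{EK}.

In the Gribov--Glauber picture~\cite{Gribov,Bauer}, shadowing is the interference between scattering on one nucleon and successive scatterings on several. Models of this kind can also give an enhancement~\cite{DS}, which Brodsky and Lu~\cite{BL} traced to the real parts of Regge amplitudes. Brodsky, Schmidt and Yang (BSY)~\cite{BSY} applied this mechanism to weak currents and added Odderon exchange. With fitted parameters they found flavor-dependent antishadowing and a shift of about $0.001$ in $\sin^2\theta_W$. In their model shadowing and antishadowing do not balance in the momentum sum rule.

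Such a balance has long been expected from parton fusion~\cite{NZ}, but to our knowledge it has not been derived from multiple scattering. Kulagin~\cite{K98} included the finite coherence length, found a deficit of $0.12$ in the Gross--Llewellyn Smith sum for iron, and asked what compensates it. Kulagin and Petti~\cite{KP} impose the valence normalization as an equation linking shadowing to off-shell effects. Frankfurt, Guzey and Strikman~\cite{FGS} compute shadowing from diffraction and then add gluon antishadowing of an assumed shape, normalized by momentum conservation. Brodsky, Lyubovitskij and Schmidt~\cite{BLS} argue instead that two-step processes invalidate the nuclear sum rules. A recent review is Ref.~\cite{PG}.

Two older observations point toward a solution. For real photons, the dispersion relation of Gell-Mann, Goldberger and Thirring, as extended by Weise~\cite{GGT}, ties shadowing to absorption at lower energy. For virtual photons, Hoyer and V\"anttinen~\cite{HV} found from the data that nuclear effects nearly disappear at short light-cone distances.

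In this paper we derive the balance. We use the representation of a passive response by a function with positive real part, a standard source of sum rules in other fields~\cite{BLG}. The results are the sum rules (\ref{mom}) and (\ref{num}), the inequality (\ref{sign}), the constraint (\ref{odd}) on the Odderon, and the bound (\ref{bound}) on the mixing angle. They hold for a whole class of amplitudes and need no fit. They are statements about eikonal scattering on fixed nucleons, so Fermi motion, binding and recoil are not included.

\section{Shadowing and antishadowing from causal multiple scattering}

\subsection{The quark-nucleon and quark-nucleus amplitudes}

In the target rest frame the current couples, with real amplitudes $w_c$, to diffractive channels $c$ of mass $M_c$. We take an arbitrary finite number of channels. Producing channel $c$ requires the longitudinal momentum transfer $Mx/\beta_c$, where $\beta_c=Q^2/(Q^2+M_c^2)$ and $M$ is the nucleon mass. We define
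\begin{equation}
p=ix,\qquad K={\rm diag}(M/\beta_c)\ge M .
\end{equation}
The upper half-plane of the energy $\nu=Q^2/2Mx$ is then $\Re p>0$. Positive real values of $p$ will be denoted by $\lambda$.

Fix a flavor $q$ and the positions of the nucleons. Nucleon $j$ acts through an optical potential $u_j({\bf r};p)$ of finite range, which is a symmetric matrix in channel space. For $U=\sum_ju_j$ the scattered wave obeys the usual eikonal equation~\cite{Bauer}
\begin{equation}
\partial_z\psi=U(w-\psi)-pK\psi ,\qquad \psi=0\ \ \mbox{upstream}. \label{eik}
\end{equation}
The forward amplitude and the quark distribution are
\begin{equation}
F[U](p)=2\int d^3r\;w^\dagger U(w-\psi),\qquad xq(x)=\Re F(ix). \label{F}
\end{equation}
Let $P(z',z)$ be the ordered exponential of $-\int_z^{z'}(U+pK)$. Solving Eq.~(\ref{eik}) gives
\begin{equation}
F[U]=2\int d^3r\,w^\dagger Uw-2\int d^2b\int_{z<z'}\!dz\,dz'\;w^\dagger U(z')P(z',z)U(z)w . \label{GG}
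\end{equation}
This is the full Gribov--Glauber series, including inelastic intermediate states. For diagonal $U$ it has the structure used in Refs.~\cite{K98,KP,FGS}. The series of Refs.~\cite{BL,BSY,BLS} corresponds to dropping $pK$ as well. Since the nucleons do not recoil, $x$ runs over $(0,\infty)$.

By crossing, the potential that determines $\bar q$ is $\bar u_j(p)=u_j(p^*)^*$. The corresponding amplitude is $\bar F(p)=F(p^*)^*$, and so $x\bar q(x)=\Re F(-ix)$. The multiple-scattering correction is
\begin{equation}
G=F\Big[\sum_ju_j\Big]-\sum_jF[u_j],\qquad x\,\delta q=\Re G(ix),\qquad x\,\delta\bar q=\Re G(-ix).
\end{equation}
We write $q^\pm=q\pm\bar q$ and make four assumptions.
\begin{itemize}
\item[(A)] {\it Causality.} As a bounded function of $\bf r$, $u_j$ is analytic for $\Re p>0$ and continuous for $\Re p\ge0$, $p\ne0$. At the origin it may grow like $|p|^{-\Delta}$ with $\Delta<1$, as for a Pomeron of intercept $1+\Delta$.
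\item[(B)] {\it Absorption.} $u_j+u_j^\dagger\ge0$ in this half-plane.
\item[(C)] {\it Low-energy limit.} As $\lambda\to\infty$, $u_j({\bf r};\lambda)\to-iv_j({\bf r})$ uniformly, with $v_j$ real. The momentum $\int dx\,xq^+$ of a free nucleon is finite.
\item[(D)] {\it $C$-odd intercepts below one.} $u_j-\bar u_j=O(|p|^\gamma)$ as $p\to0$, for some $0<\gamma\le1$. The $\omega$ and $\rho$ Reggeons have $\gamma\simeq1/2$.
\end{itemize}

These conditions leave the absorptive parts essentially free and fix the real parts. For example, let $m(x)$ and $m(-x)$, for $x>0$, be the Born cross sections for $\bar qN$ and $qN$ scattering in one channel. Let $m\ge0$ be H\"older continuous and vanish for $|x|\ge1$. Then $u_j=\frac12\hat\sigma(p)\varrho({\bf r}-{\bf r}_j)$ is admissible for any bounded normalized profile $\varrho\ge0$ of finite range, where
\begin{equation}
\hat\sigma(p)=\frac1\pi\int_{-1}^1\frac{m(x)\,dx}{p-ix}-\frac i\pi\int_0^1\frac{dx}{x}\,[m(x)-m(-x)] . \label{sig}
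\end{equation}
A Regge amplitude that is cut off at low energy while keeping its asymptotic phase does not satisfy (A).

\subsection{The number and momentum sum rules}

We need three properties of $F$. Put $\phi=w-\psi$ and enclose the target in a cylinder of length $L$. By (B),
\begin{equation}
\|P(z',z)\|\le e^{-M(z'-z)\Re p}. \label{contr}
\end{equation}

{\it Positivity.} Equation (\ref{eik}) gives
\begin{equation}
2\,\Re w^\dagger U\phi=\phi^\dagger(U+U^\dagger)\phi+\partial_z\|\psi\|^2+2(\Re p)\,\psi^\dagger K\psi .
\end{equation}
Integrating over the cylinder, we find $\Re F\ge0$. In particular, the nuclear distributions are non-negative. Since Eq.~(\ref{eik}) is a linear equation on a finite interval, $F$ also inherits the analyticity and continuity in (A).

{\it Small $p$.} We have $\partial_z\phi=-(U+pK)\phi+pKw$, and hence by Eq.~(\ref{contr})
\begin{equation}
\|\phi\|\le\|w\|+|p|L\|Kw\|,\qquad \|\phi-\bar\phi\|\le\max\|\bar\phi\|\int dz\,\|U-\bar U\| ,
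\end{equation}
where $\bar\phi$ is the solution for $\bar U$. Using $U\phi=\partial_z\psi+pK\psi$, we can write
\begin{equation}
F=2\int d^2b\,\Big[w^\dagger\psi(z_{\rm exit})+p\int dz\,w^\dagger K\psi\Big]. \label{exit}
\end{equation}
Thus $F$ is bounded near $p=0$, and by (D) $F-\bar F=O(|p|^\gamma)$. Taking $p=ix$ and $p=\lambda$ gives
\begin{equation}
xq^-(x)=O(x^\gamma),\qquad \Im F(\lambda)=O(\lambda^\gamma). \label{small}
\end{equation}

{\it Large $\lambda$.} In the second term of Eq.~(\ref{GG}) put $z'=z+\tau/\lambda$. Since $U$ stays bounded, $P\to e^{-K\tau}$, and $\|P\|\le e^{-M\tau}$. Translations are continuous in $L^2$, so dominated convergence gives
\begin{equation}
\lim_{\lambda\to\infty}\lambda\Big(F[U]-2\int d^3r\,w^\dagger Uw\Big)=2\int d^3r\;w^\dagger vK^{-1}v\,w,\qquad v=\sum_jv_j .
\end{equation}
The term linear in $U$ cancels in $G$, and so do the terms with $i=j$. Therefore
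\begin{equation}
\lim_{\lambda\to\infty}\pi\lambda\,G(\lambda)=\Omega_q\equiv2\pi\sum_{i\ne j}\int d^3r\;w^\dagger v_i({\bf r})K^{-1}v_j({\bf r})\,w . \label{Omega}
\end{equation}

We now use the Herglotz representation theorem~\cite{GT}. A function analytic in $\Re p>0$ with non-negative real part has the form
\begin{equation}
F(p)=c_1p+ic_0+\frac1\pi\int_{-\infty}^\infty d\mu(x)\Big[\frac1{p-ix}-\frac{ix}{1+x^2}\Big], \label{Herg}
\end{equation}
with $c_0$ real and $\mu$ a positive measure. Here $c_1=\lim_{\lambda\to\infty}F/\lambda$ and $\mu(\{0\})=\pi\lim_{\lambda\to0}\lambda F$. Wherever $F$ is continuous up to the axis, $d\mu=\Re F(ix)\,dx$.

In our case $F(\lambda)$ is bounded at both ends, so $c_1=\mu(\{0\})=0$. The real part of Eq.~(\ref{Herg}) reads
\begin{equation}
\pi\lambda\,\Re F(\lambda)=\int_0^\infty dx\;xq^+(x)\,\frac{\lambda^2}{x^2+\lambda^2}.
\end{equation}
As $\lambda\to\infty$ the right side increases to $\int dx\,xq^+$. This limit is finite for each nucleon by (C), and then for the nucleus by Eq.~(\ref{Omega}). Subtracting, we obtain the momentum sum rule
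\begin{equation}
\boxed{\ \int_0^\infty dx\;x\,(\delta q+\delta\bar q)=\Omega_q\ }. \label{mom}
\end{equation}

All the measures are now known to be finite, so the last term in Eq.~(\ref{Herg}) can be absorbed into $c_0$. The constants cancel in $G$, because $G(\infty)=0$. The imaginary part then gives
\begin{equation}
\pi\,\Im G(\lambda)=\int_0^\infty dx\;\delta q^-(x)\,\frac{x^2}{x^2+\lambda^2}. \label{ImG}
\end{equation}
By Eq.~(\ref{small}), $\delta q^-$ is integrable at $x=0$ and the left side vanishes as $\lambda\to0$. This is the number sum rule
\begin{equation}
\boxed{\ \int_0^\infty dx\;(\delta q-\delta\bar q)=0\ }. \label{num}
\end{equation}

Both integrals converge absolutely. They hold for each flavor and each configuration of nucleons, and so survive the average over a correlated ground state. Equation (\ref{num}) shows that multiple scattering preserves the Gross--Llewellyn Smith and Adler sum rules and creates no net strangeness.

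The term $\Omega_q$ contains neither the Pomeron nor any propagation between nucleons. The argument leading to Eq.~(\ref{num}), applied to one nucleon, gives $\int dx\,q^-=2\pi\int d^3r\,w^\dagger v_jw$. Thus $v_j$ describes the valence core of the nucleon, and $\Omega_q$ measures the overlap of two cores at one point. It vanishes in two cases:
\begin{itemize}
\item for every flavor, if short-range repulsion keeps the cores apart;
\item for any configuration, if $u_j=\bar u_j$, since $u_j(\lambda)$ is then real and $v_j=0$. This covers a symmetric strange sea, and also gluons if they are described by Eq.~(\ref{GG}).
\end{itemize}
Two-step processes on separated nucleons therefore do not spoil the sum rules in this framework, contrary to the expectation of Ref.~\cite{BLS}. When the cores do overlap, $\Omega_u$ and $\Omega_d$ need not be negligible. They must then be balanced by binding effects, which we do not treat.

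In the optical limit one takes $U=\frac12(\rho_p\hat\sigma_{q/p}+\rho_n\hat\sigma_{q/n})$ and $G=F[U]-2\int d^3r\,w^\dagger Uw$. The subtracted term also has the form (\ref{Herg}), with $c_1=\mu(\{0\})=0$ by (A) and (C). The derivation is unchanged, and $\Omega_q=2\pi\int d^3r\,w^\dagger vK^{-1}vw\ge0$.

\subsection{Antishadowing and its flavor dependence}

By Eq.~(\ref{num}), the number of valence quarks removed by shadowing is exactly restored at other $x$. By Eq.~(\ref{mom}), the area of the enhancement in $xq^+$ equals the area of the depletion plus $\Omega_q$. Antishadowing is thus unavoidable whenever there is shadowing and $\Omega_q\ge0$. An example in closed form is given in the appendix.

The valence momentum $V_q=\int dx\,xq^-$ is not protected by a sum rule, and it is the quantity that enters the Paschos--Wolfenstein ratio. Integrating Eq.~(\ref{ImG}) over $\lambda$ gives
\begin{equation}
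\delta V_q=2\int_0^\infty d\lambda\;\Im G(\lambda). \label{dV}
\end{equation}
The oscillating coherence factors have now become decaying exponentials, which allows us to determine the sign.

From here on we take the potentials to be diagonal in the channels, as BSY do. Let $k=\lambda M/\beta_c$ and $E=\exp(-\int_z^{z'}U)$. Integrating by parts, first in $z'$ and then in $z$, we have
\begin{equation}
k^2\!\int_{z<z'}\!e^{-k(z'-z)}(1-E)=\int dz\,U-\int_{z<z'}\!e^{-k(z'-z)}\,U(z')\,E\,U(z).
\end{equation}
Comparison with Eq.~(\ref{GG}) shows that $F(\lambda)=\langle1-E\rangle_\lambda$, where
\begin{equation}
\langle X\rangle_\lambda\equiv2\sum_cw_c^2\int d^2b\;k^2\int_{z<z'}dz\,dz'\,e^{-k(z'-z)}X
\end{equation}
is an integral over line segments with positive weight. For each segment write $\exp(-\int_z^{z'}u_j)=r_je^{i\theta_j}$, where $\theta_j=-\Im\int_z^{z'}u_j$ and $0<r_j\le1$. With $r=\prod_jr_j$,
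\begin{equation}
\Im G(\lambda)=\Big\langle\sum_jr_j\sin\theta_j-r\sin\sum_j\theta_j\Big\rangle_\lambda . \label{seg}
\end{equation}

Suppose that $0\le\theta_j\le\pi$. The lower limit holds if antiquarks, which can annihilate, are absorbed at least as strongly as quarks. Indeed, Eq.~(\ref{sig}) gives
\begin{equation}
-\Im\hat\sigma(\lambda)=\frac1\pi\int_0^1\frac{dx}x\,[m(x)-m(-x)]\,\frac{\lambda^2}{x^2+\lambda^2}. \label{vartheta}
\end{equation}
The upper limit restricts the phase produced by one nucleon, not that of the whole nucleus. Since $|\sin\sum_j\theta_j|\le\sum_j|\sin\theta_j|$ and $r\le r_j$, we find
\begin{equation}
\boxed{\ \delta V_q\ \ge\ 2\int_0^\infty d\lambda\,\Big\langle\sum_j(r_j-r)\sin\theta_j\Big\rangle_\lambda\ \ge\ 0\ }. \label{sign}
\end{equation}
The result is strictly positive as soon as segments of nonzero total weight cross one nucleon with $0<\theta_j<\pi$ and another that absorbs. In the optical limit, with $\int_z^{z'}U=a-i\theta$, Eq.~(\ref{seg}) becomes
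\begin{equation}
\Im G(\lambda)=\langle f(a,\theta)\rangle_\lambda,\qquad f(a,\theta)=\theta-e^{-a}\sin\theta . \label{f}
\end{equation}
This is non-negative for all $\theta\ge0$, so no upper limit on the phase is needed.

For $\Omega_q=0$, Eqs.~(\ref{mom}) and (\ref{sign}) give
\begin{equation}
\int dx\,x\,\delta q=-\int dx\,x\,\delta\bar q=\tfrac12\delta V_q>0\qquad(q=u,d), \label{flavor}
\end{equation}
while both integrals vanish for a symmetric strange sea. On balance, light quarks are antishadowed, light antiquarks are shadowed, and strange quarks are neither. The non-universality that BSY found for one parameter set thus holds throughout this class of amplitudes, with a definite pattern. The pattern agrees qualitatively with the absence of an antiquark enhancement in nuclear Drell--Yan data~\cite{E772}. The sign of $\delta V_q$ is opposite to that of the shadowing estimate in Ref.~\cite{K03}, which used the model of Ref.~\cite{K98}.

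\subsection{The Odderon}

An Odderon of unit intercept is an imaginary part of $u_j$ at $p=0$. To include it, replace (D) by $u_j(p)=u_j(0)+O(|p|^\gamma)$. Equations (\ref{eik}) and (\ref{exit}) then give $F(p)=F(0)+O(|p|^\gamma)$, with $F(0)=2\sum_cw_c^2\int d^2b\,(1-e^{-\int dz\,U})$. Hence $\delta q^-$ is still integrable, and the limit $\lambda\to0$ of Eq.~(\ref{ImG}) is
\begin{equation}
\int_0^\infty dx\;\delta q^-=2\pi\sum_cw_c^2\int d^2b\,\Big[\sum_jr_j\sin\theta_j-r\sin\sum_j\theta_j\Big]. \label{odd}
\end{equation}
Here $r_j$ and $\theta_j$ refer to the whole line at $p=0$.

Suppose that the Odderon phases have one sign, with $0<|\theta_j|<\pi$ on the nucleons crossed. By the inequality used in Eq.~(\ref{sign}), the right side is nonzero once one absorbing nucleon lies behind another. BSY assign an Odderon coupling of fixed sign to every flavor, including $s$. In the causal series such a coupling changes the baryon number, and it gives net strangeness to a nucleus built from non-strange nucleons. It is therefore not an admissible source of antishadowing in this framework. The argument does not exclude an Odderon with intercept below one, or one whose coupling changes sign with channel or impact parameter.

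\section{Consequences for the extraction of $\sin^2\theta_W$}

We work at leading order with massless quarks, with distributions at a fixed scale, and with equal $\nu$ and $\bar\nu$ energies. We take the strange potentials to be $C$-even, so that $s=\bar s$ in the nucleus too. A cut on the hadronic energy restricts only the inelasticity $y$. Let $\kappa$ be the mean of $(1-y)^2$ over the accepted range. Without cuts $\kappa=1/3$. For the NuTeV cut $E_h>20$~GeV at a beam energy of $120$~GeV, $\kappa=25/108$.

Up to a common factor, the charged-current cross sections are
\begin{equation}
\sigma^\nu_{CC}=\int dx\,x(d+s+\kappa\bar u),\qquad \sigma^{\bar\nu}_{CC}=\int dx\,x(\bar d+\bar s+\kappa u).
\end{equation}
If the overlap terms vanish, Eq.~(\ref{mom}) gives
\begin{equation}
\delta\sigma^\nu_{CC}=-\delta\sigma^{\bar\nu}_{CC}=\tfrac12(\delta V_d-\kappa\,\delta V_u),\qquad \int dx\;\delta F_2^\gamma=0 .
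\end{equation}
On an isoscalar nucleus, multiple scattering then raises the neutrino cross section and lowers the antineutrino cross section by the same amount. Overlap adds an equal term to both. The net ordering is the reverse of that suggested by BSY, who found the stronger antishadowing for antineutrinos.

Let $\Delta_u=\frac14-\frac23\sin^2\theta_W$ and $\Delta_d=\frac14-\frac13\sin^2\theta_W$. The Paschos--Wolfenstein ratio~\cite{PW} has the familiar form~\cite{Davidson,K03}
\begin{align}
R^-&=\frac{\sigma^\nu_{NC}-\sigma^{\bar\nu}_{NC}}{\sigma^\nu_{CC}-\sigma^{\bar\nu}_{CC}}
=\frac{(1-\kappa)(\Delta_uV_u+\Delta_dV_d)}{V_d-\kappa V_u}\nonumber\\
&=\frac12-\sin^2\theta_W-(\Delta_u+\kappa\Delta_d)\,\frac{V_d-V_u}{V_d-\kappa V_u}. \label{PW}
\end{align}
As stressed in Ref.~\cite{K03}, nuclear corrections begin at first order in $\epsilon=(N-Z)/A$. We now bound that term to all orders in the rescattering.

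We use the optical limit, with charge symmetry and with proton and neutron densities of the same shape. Write the proton amplitudes as $\hat\sigma_{q/p}(\lambda)=\alpha_q-i\vartheta_q$, and assume that in each channel
\begin{equation}
0\le\alpha_d\le\alpha_u\le2\alpha_d,\qquad 0\le\vartheta_d\le\vartheta_u\le2\vartheta_d . \label{ud}
\end{equation}
To see what this means, sum over channels. Then $\vartheta_q$ and $\alpha_q$ are proportional to integrals of $q^-$ and $xq^+$ against the decreasing weight $1/(x^2+\lambda^2)$; see Eqs.~(\ref{sig}) and (\ref{vartheta}). If $u^\pm/d^\pm$ exceed one and increase with $x$, the weighted ratios lie between one and the unweighted ratios. These are $2$ for the valence numbers and somewhat less than $2$ for the momenta. Our assumption is that the same limits hold channel by channel.

Define $t_a=(\alpha_u-\alpha_d)/(\alpha_u+\alpha_d)$ and $t_\theta=(\vartheta_u-\vartheta_d)/(\vartheta_u+\vartheta_d)$. Both lie in $[0,\frac13]$. The nuclear potentials for $d$ and $u$ are $\frac14\rho\,[\hat\sigma_{u/p}+\hat\sigma_{d/p}\pm\epsilon(\hat\sigma_{u/p}-\hat\sigma_{d/p})]$. Equations (\ref{dV}) and (\ref{f}) therefore give
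\begin{align}
V_{d,u}&=V(1\pm\epsilon t)+W(\pm\epsilon),\nonumber\\
W(\epsilon)&=2\int_0^\infty d\lambda\,\Big\langle f\big(a(1+\epsilon t_a),\,\theta(1+\epsilon t_\theta)\big)\Big\rangle_\lambda .
\end{align}
Here $a$ and $\theta$ refer to $\epsilon=0$, $V$ is the valence momentum per flavor without rescattering, and $t=(V_u-V_d)/(V_u+V_d)$ for a free proton.

Let $g=W(0)/V\ge0$ be the fractional gain in valence momentum, and let $n=W'(0)/W(0)$. An analysis that corrects only for the neutron excess of free nucleons overestimates $\sin^2\theta_W$ by an amount which, from Eq.~(\ref{PW}) and to first order in $\epsilon$, is
\begin{equation}
\Delta\sin^2\theta_W=B\,\epsilon\,\frac{g}{1+g}\,(n-t),\qquad B=\frac{2(\Delta_u+\kappa\Delta_d)}{1-\kappa}. \label{shift}
\end{equation}
The isoscalar gain, represented by $-t$, partly cancels the isovector gain $n$.

It remains to bound $n$. The integrand of $W'(0)$ is $t_a\,a\partial_af+t_\theta\,\theta\partial_\theta f$. Split $f=f_1+f_2$ into the non-negative parts $f_1=\theta(1-e^{-a})$ and $f_2=e^{-a}(\theta-\sin\theta)$. Then
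\begin{align}
0\ \le\ \theta\partial_\theta f&=f_1+e^{-a}\theta(1-\cos\theta)\ \le\ f_1+3f_2, \label{i1}\\
-\frac{f}{e\pi}\ \le\ a\partial_af&=ae^{-a}\sin\theta\ \le\ f_1 . \label{i2}
\end{align}
The upper limit in (\ref{i1}) is the Cusa--Huygens inequality $\theta\ge3\sin\theta/(2+\cos\theta)$. It holds because the difference of the two sides vanishes at zero and has derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$. The upper limit in (\ref{i2}) follows from $ae^{-a}\le1-e^{-a}$ and $\sin\theta\le\theta$. For the lower limit, $ae^{-a}\le1/e$, and $\sin\theta<0$ requires $f>\theta>\pi$.

The integrand of $W'(0)$ thus lies between $-f/(3e\pi)$ and $(2f_1+3f_2)/3\le f$. The same estimates justify differentiating under the integral. Hence $-1/(3e\pi)\le n\le1$, and for $\epsilon>0$
\begin{equation}
\boxed{\ -\Big(t+\frac1{3e\pi}\Big)\frac{B\epsilon g}{1+g}\ \le\ \Delta\sin^2\theta_W\ \le\ (1-t)\,\frac{B\epsilon g}{1+g}\ }. \label{bound}
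\end{equation}
The cross sections, Regge couplings, channel masses and density profile enter this bound only through $g$. Leading-order evolution multiplies all valence momenta by the same factor, so $g$, $n$ and $t$ do not depend on the scale.

For the NuTeV target we take $\epsilon=0.0567$ and $t=0.43$~\cite{K03}, and $\sin^2\theta_W=0.223$. With the energy cut $B=0.37$, and
\begin{equation}
-0.010\,\frac{g}{1+g}\ \le\ \Delta\sin^2\theta_W\ \le\ 0.012\,\frac{g}{1+g}.
\end{equation}
Without the cut $B=0.48$, and the coefficients are $-0.013$ and $0.016$.

We have not computed $g$. It is the momentum-weighted mean of $\delta q^-/q^-$ over all $x$, so it lies below the peak valence enhancement. For an illustrative $g=0.03$, the shift with the cut is at most $3.5\times10^{-4}$. A shift of $0.001$ requires $g\ge0.09$, and the full NuTeV discrepancy requires $g\ge0.7$.

The comparison with BSY is not exact, since their estimate also contains charm thresholds and unequal beam energies. Nor is Eq.~(\ref{bound}) a reanalysis of NuTeV, which did not measure $R^-$ directly. It leaves open the effects of binding~\cite{CBT} and of a strange asymmetry or charge-symmetry violation already present in the nucleon.

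\section{Conclusions}

The Gribov--Glauber series with causal, absorptive amplitudes conserves the net number of each flavor. It also conserves the momentum of each flavor, apart from the local overlap term (\ref{Omega}). These results hold to all orders, with inelastic transitions and arbitrary nucleon correlations. The integral of antishadowing, previously fitted or imposed, is thereby derived from the same series that produces shadowing.

For diagonal rescattering with the stated phase conditions, quarks gain momentum relative to antiquarks. This confirms the conclusion of BSY that antishadowing is not universal, although their fixed-sign Odderon cannot be its cause. The effect on the Paschos--Wolfenstein value of $\sin^2\theta_W$ is bounded by Eq.~(\ref{bound}), and is at most a few times $10^{-4}$ if the valence momentum gain is a few percent.

The shape of antishadowing in $x$ and the value of $g$ still depend on the elementary amplitudes. Equation (\ref{sig}) shows how to obtain the required real parts from the absorptive parts already used in shadowing calculations. A quantitative comparison with data will also need recoil and binding.

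\section*{Appendix: An example in closed form}

Consider double scattering in the optical limit, for one $C$-even channel with
\begin{equation}
\hat\sigma(p)=\frac{\sigma_0}{1+p/x_0},\qquad \int d^3r\,\rho({\bf b},z)\rho({\bf b},z+\ell)=A\bar\rho\,e^{-\ell/\ell_0}\quad(\ell>0).
\end{equation}
Define $x_A=\beta/M\ell_0$ and $D=\sigma_0\bar\rho\,\ell_0/2$. Equation (\ref{GG}) gives
\begin{equation}
G(p)=-\frac{Aw^2\sigma_0D}{(1+p/x_0)^2(1+p/x_A)} .
\end{equation}
All poles lie in $\Re p<0$ and $G\sim p^{-3}$. Closing the contour on the right gives $\int_{-\infty}^\infty dx\,G(ix)=0$, which verifies Eq.~(\ref{mom}) directly. With $\xi=x/x_0$ and $\zeta=x/x_A$, the nuclear ratio is
\begin{equation}
\frac{q^A}{Aq^N}=1-D\,\frac{1-\xi^2-2\xi\zeta}{(1+\xi^2)(1+\zeta^2)} .
\end{equation}
If the dispersive real part of the amplitude is dropped, the numerator becomes $1$ and there is shadowing at every $x$. With it, the ratio crosses unity at $x=x_0/\sqrt{1+2x_0/x_A}$.

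As an illustration, not a fit, take $x_0=0.15$, $x_A=0.03$ and $D=0.2$. The crossing is at $x=0.045$, and the ratio peaks near $x=0.10$ at $1+0.22D\simeq1.04$. These values are close to the position and size of the observed antishadowing~\cite{PG}.

\end{document}
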